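\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hK}{\hat K}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hdv}{\widehat{div}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title[Symmetric stresses on quadrilaterals and hexahedra]{Conforming mixed finite elements with symmetric stresses on general quadrilateral and hexahedral meshes: obstruction and construction}
\author{Claude}
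\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conforming mixed finite elements for linear elasticity with pointwise symmetric stress on meshes of bilinear quadrilaterals and trilinear hexahedra. Polynomial reference shape functions, mapped by composition or by the Piola transform, cannot satisfy both Brezzi conditions in any degree: they cannot carry a torque through a ring of cells. The failure persists when the square of the Jacobian determinant is admitted as a denominator. The cube of the determinant suffices. With it we construct uniformly stable elements of arbitrarily high order on all shape regular meshes, without subdividing the cells and without assuming planar faces. A second family, of every order, has only facet and interior degrees of freedom. Its lowest order member has $12$ plus $3$ degrees of freedom on a quadrilateral and $48$ plus $6$ on a hexahedron.

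Both families have a commuting interpolation, converge at the optimal rate, and do not lock in the incompressible limit.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n=2,3$, be a bounded connected Lipschitz polytope, clamped on $\Gamma_D\subset\partial\Omega$ and free on the remaining part $\Gamma_N$. In the Hellinger--Reissner form of linear elasticity, a load $f\in V$ is given, and the stress $\sigma\in\Sigma$ and the displacement $u\in V$ satisfy
\begin{equation}\label{cont}
\begin{aligned}
(A\sigma,\tau)+(\dv\tau,u)&=0&&\text{for all }\tau\in\Sigma,\\
(\dv\sigma,v)&=(f,v)&&\text{for all }v\in V.
\end{aligned}
\end{equation}
Here $\Sy$ is the space of symmetric $n\times n$ matrices, the compliance tensor $A$ is symmetric, bounded and uniformly positive definite, and
\[
\Sigma:=\{\tau\in H(\dv,\Omega,\Sy):\tau\nu=0\text{ on }\Gamma_N\},\qquad V:=L^2(\Omega,\R^n).
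\]
If $\Gamma_D=\emptyset$, we replace $V$ by the orthogonal complement of the rigid motions $\RM:=\{a+Wx: a\in\R^n,\ W^T=-W\}$.

The difficulty in discretizing \eqref{cont} is to combine symmetry, continuity of the tractions and stability. It was first overcome by composite elements \cite{JM,ADG}. Polynomial elements followed on triangles and tetrahedra \cite{AW,AAW,HZ} and on rectangles and cuboids \cite{AA,HMZ}. Hu \cite{Hu} constructed families of every order on rectangular and cuboid meshes, the smallest members having $8$ plus $2$ and $18$ plus $3$ degrees of freedom. These tensor product constructions need affine cells. A mesh of quadrilaterals or hexahedra fitted to a general body has non-affine cells, and in three dimensions its faces are usually not planar.

Much less is known for such meshes. Arnold, Awanou and Qiu \cite{AAQ} gave stable quadrilateral elements with weakly imposed symmetry. They pointed out that no stable element with strong symmetry and polynomial reference shape functions had been found for general quadrilaterals. In the plane there are the composite quadrilaterals of \cite{JM,ADG} and the polygonal elements of Cockburn and Fu \cite{CF}, which add composite or rational functions to polynomials. In space, polyhedra with planar faces can be cut into tetrahedra or treated by virtual elements \cite{DLV,Vis}, whose shape functions are not explicit. We know of no conforming symmetric element for general trilinear hexahedra. Strong symmetry matters in practice, since weakly symmetric methods can give arbitrarily poor stresses for some materials \cite{BPZ}.

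This paper shows why polynomial elements have not been found and what can replace them. Let $F$ be the multilinear map from the unit cube onto a cell and let $J$ be its Jacobian determinant. Consider shape functions $\tau$ for which $J^\ell\,\tau\circ F$ is a polynomial. Composition gives $\ell=0$, the row-wise Piola transform gives $\ell=1$, and the double contravariant and double covariant transforms give $\ell=2$. We prove the following.
\begin{enumerate}
\item Take an element that is K-elliptic on each cell and is mapped by composition or by the row-wise Piola transform. Whatever its degree, its inf--sup constant is zero on a mesh of five quadrilaterals or seven hexahedra (Theorem~\ref{thm:poly}). So the elements asked for in \cite{AAQ} do not exist, and the families of \cite{Hu} have no polynomial extension to general meshes.
\item No such element with $\ell\le2$ and bounded degree is uniformly stable (Theorem~\ref{thm:J2}).
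\item There are elements with $\ell=3$, of arbitrarily high order, which are stable on all shape regular meshes. Thus three is the least possible exponent. Admitting further denominators, which do not depend on the cell, we also obtain elements of every order without vertex or edge degrees of freedom (Theorems~\ref{thm:stab} and \ref{thm:err}).
\end{enumerate}
The new elements are given by explicit formulas. They satisfy the equilibrium equation pointwise when the load lies in the discrete displacement space. They converge at the optimal rate even if the cells do not approach parallelepipeds under refinement.

The negative results come from one observation. In a ring of cells between two homothetic polytopes, the torque carried by a polynomial stress is a polynomial in the radius that vanishes at the centre. Equilibrium makes it constant, so it is zero.

The construction uses several known ideas. Integration along coordinate lines is the device of \cite{Hu}, and stresses directed along edges are the bubbles of \cite{HZ}. Removing a skew part by a divergence-free correction is standard for weak symmetry \cite{FF,AFW}; the formula we use goes back to Belinfante \cite{Bel}. Rational bubbles were used to remove vertex degrees of freedom on triangles by Guzm\'an and Neilan \cite{GN}. Supplementing physical polynomials in order to retain accuracy on non-affine cells follows \cite{AC,AT}; see \cite{FGM} for the loss of accuracy that otherwise occurs. Our contribution here is an explicit right inverse of the divergence on the cube which makes the correction exact on every cell.

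Section 2 constructs a symmetric stress with given tractions and load on one cell. Section 3 defines the elements and Section 4 proves their stability. Section 5 contains the negative results and can be read directly after Section 2.1. Section 6 reduces the number of degrees of freedom, and Section 7 gives the error estimates.

\section{Symmetric stresses with prescribed tractions on one cell}

\subsection{Cells and meshes}
Let $\hK=[0,1]^n$, with variable $\xi$ and unit vectors $\be_i$. As usual, $P_k$ and $Q_k$ denote polynomials of total degree at most $k$ and of degree at most $k$ in each variable. A \emph{cell} is a set $K=F(\hK)$ of diameter $h_K$, where $F\in Q_1(\hK,\R^n)$, $J:=\det DF>0$ and
\begin{equation}\label{shape}
\gamma^{-1}h_K|\xi-\xi'|\le|F(\xi)-F(\xi')|\le\gamma h_K|\xi-\xi'|\quad\text{for all }\xi,\xi'\in\hK.
\end{equation}
The \emph{facets} $e=F(\hat e)$ and the \emph{ridges} of $K$ are the images of the faces of $\hK$ of codimension one and two. Ridges are vertices if $n=2$ and straight edges if $n=3$. A mesh $\cT_h$ is a partition of $\Omega$ into cells, any two of which are disjoint or meet in a common vertex, edge or face. We assume that $\Gamma_D$ and $\Gamma_N$ are unions of facets, and set $h=\max h_K$. The two parametrizations of an interior facet differ by a symmetry of $[0,1]^{n-1}$. Boundary facets are planar, because $\Omega$ is a polytope.

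We identify a function on $K$ with its composition with $F$, and put a hat on derivatives with respect to $\xi$. Thus $P_k(K)$ consists of polynomials in $x$, and $P_k(K)\subset Q_k(\hK)$. Set $F_i:=\hat\partial_iF$ and $N:=J\,DF^{-T}$. The Piola pull-back of a matrix field $T$ is $\hat T:=TN$, and
\begin{equation}\label{piola}
T=J^{-1}\hat T\,DF^T,\qquad J\dv T=\hdv\hat T,\qquad T\nu\,ds=\hat T\hat\nu\,d\hat s,
\end{equation}
with the divergence taken by rows. We call $\hat T\hat\nu=TN_e$ the \emph{traction} of $T$ on $e$, where $N_e:=N\hat\nu|_{\hat e}$. The normal $N_e$ is constant if $n=2$. If $n=3$ it is affine on $\hat e$, since the bilinear term drops out of the cross product of the two tangents.

All constructions below commute with translations and dilations. In local estimates we therefore take $h_K=1$ and $F(0)=0$; the maps satisfying \eqref{shape} then form a compact set. Local constants $C$ depend only on $\gamma$ and on the polynomial degrees. Global ones may also depend on $\Omega$ and $\Gamma_D$.

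\subsection{Two right inverses of the divergence on the cube}
On $[0,1]$ let $\rho(t)=t(1-t)^2$, $\varphi_0=\rho'$ and $\varphi_1(t)=\varphi_0(1-t)$. Then $\varphi_i(j)=\delta_{ij}$ for $i,j\in\{0,1\}$, and both $\varphi_i$ have mean zero.

\begin{lemma}\label{lem:B}
There are linear operators $B_0$, $B_1$ on the polynomials $q$ of mean zero on $\hK$ such that $\hdv B_0q=\hdv B_1q=q$ and the following hold.
\begin{enumerate}
\item $B_0q$ is a polynomial with zero normal component on $\partial\hK$. If $q$ vanishes at the vertices, then $B_0q$ vanishes on the ridges.
\item $B_1q$ is rational, Lipschitz continuous on $\hK$, and zero on $\partial\hK$. If $q$ vanishes on the ridges, then $B_1q=B_0q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In one variable, split the identity as $H+M+O$, where
\[
Hq=q(0)\varphi_0+q(1)\varphi_1,\qquad Mq=6t(1-t)\int_0^1q .
\]
Then $Hq$ and $Oq$ have mean zero, while $Mq$ and $Oq$ vanish at $0$ and $1$. Splitting in each variable gives $q=\sum_\alpha q_\alpha$ with $\alpha\in\{H,M,O\}^n$. The term with $\alpha=(M,\dots,M)$ is zero and is omitted. Let $I=I(\alpha):=\{i:\alpha_i=H\}$. The term $q_\alpha$ vanishes on the facets $\xi_j\in\{0,1\}$ with $j\notin I$. It vanishes identically if $|I|=n$ and $q$ is zero at the vertices, and also if $|I|\ge2$ and $q$ is zero on the ridges.

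Let $i$ be the least element of $I$, or the least index with $\alpha_i=O$ if $I$ is empty. Set
\[
w_\alpha:=\be_i\int_0^{\xi_i}q_\alpha\,d\xi_i,\qquad B_0q:=\sum_\alpha w_\alpha .
\]
Then $\hdv w_\alpha=q_\alpha$, and $w_\alpha$ vanishes on the facets $\xi_j\in\{0,1\}$ for all $j\notin I\setminus\{i\}$. In particular its normal component is zero. If $|I|\le1$, it vanishes on all of $\partial\hK$. If $|I|\le2$, it vanishes on all ridges, since each ridge lies in facets of two different directions. As $n\le3$, this proves (1).

To define $B_1$, keep $w_\alpha$ for $|I|\le1$. For $|I|\ge2$, the term $q_\alpha$ is a sum of products $c\prod_{i\in I}\varphi_{z_i}(\xi_i)$ with $z_i\in\{0,1\}$. Here $c$ is a constant if $|I|=n$, and otherwise a polynomial in the remaining variable that vanishes at $0$ and $1$. By reflection it suffices to treat the product with all $z_i=0$. Put
\[
\mu:=\Big(\sum_{l\in I}\frac1{\xi_l}\Big)^{-1},\qquad\chi_i:=\frac{\mu}{\xi_i},\qquad
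w:=c\sum_{i\in I}\be_i\Big(\prod_{j\in I\setminus\{i\}}\hat\partial_j\Big)\Big(\chi_i\prod_{l\in I}\rho(\xi_l)\Big).
\]
Since $\sum_i\chi_i=1$, we have $\hdv w=c\prod_{l\in I}\varphi_0(\xi_l)$.

Let $\mathcal R$ be the algebra generated by the $\xi_j$ and the $\chi_l$; its members are bounded on $\hK$. For $j,l\in I$ one computes
\[
\xi_j\hat\partial_j\mu=\mu\chi_j,\qquad\xi_j\hat\partial_j\chi_l=\chi_l(\chi_j-\delta_{jl}).
\]
Hence $\xi_j\hat\partial_j$ maps $\mu\mathcal R$ into itself, and so does $R\mapsto\hat\partial_j(\xi_jR)$. The identity
\[
\chi_i\prod_{l\in I}\rho(\xi_l)=\Big(\prod_{j\in I\setminus\{i\}}\xi_j\Big)\,\mu\prod_{l\in I}(1-\xi_l)^2
\]
now shows that the components of $w$ lie in $\mu\mathcal R$. For $j\in I$ we have $\hat\partial_j(\mu\mathcal R)\subset\xi_j^{-1}\mu\mathcal R=\chi_j\mathcal R$, so $w$ is Lipschitz continuous. For $l\in I$, it vanishes on $\xi_l=0$ because $\mu\le\xi_l$. It vanishes on $\xi_l=1$ because the factor $(1-\xi_l)^2$ is differentiated at most once. On the other facets $c=0$. Using these fields in place of $w_\alpha$ for $|I|\ge2$ defines $B_1$ and proves (2).
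\end{proof}

\subsection{The lifting}
Let $g=(g_e)$ be vector polynomials on the facets $\hat e$, and let $f$ be a vector polynomial on $K$. We say that $(g,f)$ is \emph{balanced} if
\begin{equation}\label{bal}
\sum_e\int_{\hat e}g_e\cdot r\,d\hat s=\int_Kf\cdot r\,dx\quad\text{for all }r\in\RM.
\end{equation}

\begin{lemma}\label{lem:E}
Let $(g,f)$ be balanced and let $\tau^0$ be an $\Sy$-valued polynomial in $\xi$. There is a bounded rational field $\tau=E_K(g,f,\tau^0)\in H(\dv,K,\Sy)$, linear in the data, with tractions $g$ and $\dv\tau=f$. For $h_K=1$ it satisfies, in $L^2$ norms,
\[
\|\tau\|\le C(\|g\|+\|f\|+\|\tau^0\|).
\]
If moreover
\begin{equation}\label{compat}
g_e=\tau^0N_e\ \text{ on }\partial\hat e\quad\text{for every facet }e,
\end{equation}
then $J^3\tau$ is a polynomial in $\xi$, whose degree is bounded in terms of the degrees of the data.
\end{lemma}
\begin{proof}
We first construct a field $T$ with the right tractions and divergence, and then make it symmetric.

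Write $d_{i,0}$ and $d_{i,1}$ for $g_e-\tau^0N_e$ on the facets $\xi_i=0$ and $\xi_i=1$, extended so as not to depend on $\xi_i$. The polynomial
\[
\hat T_1:=\tau^0N+\sum_i\big(\xi_id_{i,1}-(1-\xi_i)d_{i,0}\big)\otimes\be_i
\]
has tractions $g$. At each vertex $z$, expand $(Jf-\hdv\hat T_1)(z)=\sum_ic_{z,i}F_i(z)$, and set
\[
s_i:=\int_0^{\xi_i}\sum_zc_{z,i}\prod_j\varphi_{z_j}(\xi_j)\,d\xi_i,\qquad
\hat T_2:=\hat T_1+\sum_is_iF_i\otimes\be_i .
\]
Since $s_i=0$ for $\xi_i\in\{0,1\}$, the tractions are unchanged. Since $\hat\partial_iF_i=0$, the residual $Jf-\hdv\hat T_2$ vanishes at the vertices. It has mean zero by \eqref{bal} with constant $r$. Applying $B_0$ by rows, define
\[
\hat T:=\hat T_2+B_0(Jf-\hdv\hat T_2),\qquad T:=J^{-1}\hat T\,DF^T .
\]
Then $T$ has tractions $g$ and $\dv T=f$.

The functions $q_{ij}:=\frac12J(T_{ij}-T_{ji})$ are polynomials in $\xi$. By Green's formula and \eqref{bal}, $\int_KT:W\,dx=0$ for every skew $W$, so each $q_{ij}$ has mean zero on $\hK$. Let
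\[
(\Psi_{ijl})_{l=1}^n:=J^{-1}DF\,B_1q_{ij}.
\]
These functions are Lipschitz continuous and vanish on $\partial K$. They satisfy $\Psi_{ijl}=-\Psi_{jil}$ and $\sum_l\partial_l\Psi_{ijl}=\frac12(T_{ij}-T_{ji})$. Define
\begin{equation}\label{bel}
G_{ijl}:=\Psi_{ijl}-\Psi_{ilj}-\Psi_{jli},\qquad\tau_{ij}:=T_{ij}-\sum_l\partial_lG_{ijl}.
\end{equation}
Since $G_{ijl}-G_{jil}=2\Psi_{ijl}$, the field $\tau$ is symmetric. Since $G_{ijl}=-G_{ilj}$ and $G=0$ on $\partial K$, the extension of $\tau-T$ by zero is divergence free in $\R^n$. So $\tau$ has the same divergence and tractions as $T$. Every step acts on a fixed finite dimensional space, with coefficients bounded in terms of $\gamma$. This gives the estimate.

Suppose that \eqref{compat} holds. Then the sum in $\hat T_1$ vanishes on the ridges, and so does the term $B_0(Jf-\hdv\hat T_2)$, by Lemma~\ref{lem:B}(1). On the ridges we thus have
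\[
T=\tau^0+J^{-1}\sum_is_iF_i\otimes F_i,
\]
which is symmetric. By Lemma~\ref{lem:B}(2), $B_1q_{ij}$ is a polynomial. Hence $JT$ and $JG$ are polynomials. As $\nabla=J^{-1}N\hat\nabla$, so is $J^3\tau$.
\end{proof}

\section{Mixed finite element approximation in two and three dimensions}
For $k\ge1$, the displacement space on a cell is
\[
V_k(K):=P_{k-1}(K,\R^n)+\RM .
\]
We define two stress spaces, which differ in their tractions. The \emph{facet family}, for $k\ge1$, has the traction space $\cG_k(K):=\prod_eQ_k(\hat e,\R^n)$. Its boundary degrees of freedom are
\begin{enumerate}
\item[(1)] the moments $\int_e\tau\nu\cdot q\,ds$ for $q\in Q_k(\hat e,\R^n)$ on each facet $e$.
\end{enumerate}
The \emph{smooth family}, for $k\ge3$, has the traction space $\cG_k^c(K)$ of all $g\in\cG_k(K)$ that satisfy \eqref{compat} for some $\tau^0\in Q_{k-1}(\hK,\Sy)$. Its boundary degrees of freedom are
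\begin{enumerate}
\item[(1a)] the values of $\tau$ at the vertices;
\item[(1b)] if $n=3$, on each edge, the moments of degree at most $k-3$ of the five independent components of $\tau\nu$, where $\nu$ runs over the vectors normal to the edge;
\item[(1c)] the moments $\int_e\tau\nu\cdot q\,ds$ for $q\in Q_{k-2}(\hat e,\R^n)$ on each facet $e$.
\end{enumerate}
Since $N_e$ is affine, the tractions of $P_{k-1}(K,\Sy)$ belong to both traction spaces.

\begin{lemma}\label{lem:trace}
The quantities {\rm(1a)--(1c)} are coordinates on $\cG^c_k(K)$, and $g_e$ depends only on those attached to the closure of $e$. The field $\tau^0$ in \eqref{compat} can be chosen linear in $g$. For $h_K=1$, the norms of $g$ and of $\tau^0$ are at most $C$ times the norm of the coordinates, which is at most $C\|g\|$.
\end{lemma}
\begin{proof}
The normals $N_e$ of the facets at a vertex span $\R^n$. If $n=3$, those at a point of an edge span the normal plane of that edge. Hence $g$ determines the values (1a) and (1b) of $\tau^0$, and these are also the values of any continuous symmetric field with tractions $g$.

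Conversely, let the values be given. If $n=3$, then (1a) and (1b) determine an $\Sy$-valued polynomial of degree $k-1$ on each edge, once its tangential--tangential component is required to be affine. Let $\tau^0\in Q_{k-1}(\hK,\Sy)$ take these values on the ridges and vanish at the equispaced Lagrange nodes off the ridges. On $\partial\hat e$, the function $\tau^0N_e$ is continuous and piecewise of degree at most $k$, and it does not involve the tangential--tangential components. It has a unique extension $g_e\in Q_k(\hat e,\R^n)$ with the moments (1c). The bounds follow from \eqref{shape}.
\end{proof}

From now on we treat both families together. Let $\cD(K)$ be the space of balanced pairs $(g,f)$ with $g$ in the chosen traction space and $f\in V_k(K)$. Write $E_K(g,f)$ for the lifting of Lemma~\ref{lem:E}. Here $\tau^0=0$ for the facet family, and $\tau^0$ is given by Lemma~\ref{lem:trace} for the smooth family.

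To include all of $P_{k-1}(K,\Sy)$ we need some bubbles. Define
\[
\inc q:=\partial_{22}q_{11}-2\partial_{12}q_{12}+\partial_{11}q_{22}\quad(n=2),\qquad
\inc q:=\curl(\curl q)^T\quad(n=3),
\]
and let $\inc^*$ be the formal adjoint. Then $\dv\inc^*=0$. By Saint-Venant's theorem, the kernel of $\inc$ in $P_{k-1}(K,\Sy)$ is $\epsilon(P_k(K,\R^n))$, where $\epsilon$ is the symmetric gradient. Let $X_k(K)$ be the $L^2(K)$-orthogonal complement of this kernel in $P_{k-1}(K,\Sy)$; it is zero for $k\le2$. With $b:=\prod_i\xi_i(1-\xi_i)$, set
\[
Z_k(K):=\{\inc^*(b^2\inc q):q\in X_k(K)\},\qquad Y(K):=E_K(\cD(K))+Z_k(K).
\]
Since $b^2\inc q\in H^2_0(K)$, the members of $Z_k(K)$ have zero divergence and zero tractions. They become polynomials in $\xi$ when multiplied by $J^3$. The stress space is
\begin{equation}\label{space}
\Sigma_k(K):=P_{k-1}(K,\Sy)\oplus\{y\in Y(K):y\perp P_{k-1}(K,\Sy)\text{ in }L^2(K)\}.
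\end{equation}
Its interior degrees of freedom are
\begin{enumerate}
\item[(2)] the moments $(\dv\tau,v)_K$ for $v\in V_k(K)$ orthogonal to $\RM$ in $L^2(K)$;
\item[(3)] the moments $(\tau,q)_K$ for $q\in X_k(K)$.
\end{enumerate}

\begin{lemma}\label{lem:uni}
The boundary and interior degrees of freedom are unisolvent for $\Sigma_k(K)$. For $h_K=1$, every $\tau\in\Sigma_k(K)$ with tractions $g$ satisfies
\begin{equation}\label{bound}
\|\tau\|\le C(\|g\|+\|\dv\tau\|+\|\pi_X\tau\|),
\end{equation}
where $\pi_X$ is the $L^2$ projection onto $X_k(K)$.
\end{lemma}
\begin{proof}
Put $\Lambda\tau:=(g,\dv\tau,\pi_X\tau)$. This map sends both $Y(K)$ and $P_{k-1}(K,\Sy)$ into $\cD(K)\times X_k(K)$. By \eqref{bal}, $g$ fixes the component of $\dv\tau$ in $\RM$. So the degrees of freedom are coordinates on $\cD(K)\times X_k(K)$, and we must show that $\Lambda$ is bijective on $\Sigma_k(K)$ with a bounded inverse.

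For $q\in X_k(K)$ and $z=\inc^*(b^2\inc q)$, compactness gives
\[
(z,q)_K=\|b\inc q\|^2\ge C^{-1}\|q\|^2,\qquad\|z\|\le C\|q\|.
\]
Thus $\pi_X$ maps $Z_k(K)$ onto $X_k(K)$ with a bounded inverse. Together with Lemma~\ref{lem:E}, this shows that $\Lambda$ is bijective on $Y(K)$ with a bounded inverse.

Let $\pi$ be the $L^2$ projection onto $P_{k-1}(K,\Sy)$. Green's formula
\[
(\tau,\epsilon(v))_K=\sum_e\int_{\hat e}g_e\cdot v\,d\hat s-(\dv\tau,v)_K,\qquad v\in P_k(K,\R^n),
\]
shows that $\Lambda\tau$ determines $\pi\tau$. Given $d\in\cD(K)\times X_k(K)$, take $y\in Y(K)$ with $\Lambda y=d$. Set $p=\pi y$, and take $y'\in Y(K)$ with $\Lambda y'=\Lambda p$. Then $\pi y'=p$, so $\tau:=p+(y-y')$ lies in $\Sigma_k(K)$. It satisfies $\Lambda\tau=d$ and \eqref{bound}. Finally, if $\tau\in\Sigma_k(K)$ and $\Lambda\tau=0$, then $\pi\tau=0$. Hence $\tau\in Y(K)$, and so $\tau=0$.
\end{proof}

The global spaces are
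\begin{align*}
\Sigma_h&:=\{\tau\in\Sigma:\tau|_K\in\Sigma_k(K)\text{ for all }K\in\cT_h\},\\
V_h&:=\{v\in V:v|_K\in V_k(K)\text{ for all }K\in\cT_h\}.
\end{align*}
For the smooth family we require in addition that (1a) and (1b) be single valued. In both families, sharing the boundary degrees of freedom makes the tractions match and so gives $H(\dv)$ conformity. The discrete solution $(\sigma_h,u_h)\in\Sigma_h\times V_h$ is defined by
\begin{equation}\label{disc}
\begin{aligned}
(A\sigma_h,\tau)+(\dv\tau,u_h)&=0&&\text{for all }\tau\in\Sigma_h,\\
(\dv\sigma_h,v)&=(f,v)&&\text{for all }v\in V_h.
\end{aligned}
\end{equation}

\begin{remark}
In the smooth family, $J^3\Sigma_k(K)\subset Q_m(\hK,\Sy)$ with $m$ depending only on $k$. On parallelograms and parallelepipeds its shape functions are polynomials. In the facet family the only further denominators are those of the functions $\chi_i$ in Lemma~\ref{lem:B}. This family couples cells only through facets, so it can be hybridized.
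\end{remark}

\section{Well-posedness of the discrete problem}
By the theory of mixed methods \cite{BF}, problem \eqref{disc} is stable under two conditions.
\begin{enumerate}
\item \emph{K-ellipticity:} $\|\tau\|_{H(\dv)}^2\le C(A\tau,\tau)$ for all $\tau\in\Sigma_h$ with $\dv\tau\perp V_h$.
\item \emph{The inf--sup condition:} the constant
\[
\beta(\cT_h):=\inf_{0\ne v\in V_h}\ \sup_{0\ne\tau\in\Sigma_h}\frac{(\dv\tau,v)}{\|\tau\|_{H(\dv)}\|v\|}
\]
has a positive lower bound that does not depend on the mesh.
\end{enumerate}
The first holds because $\dv\Sigma_h\subset V_h$. For the second we use interpolation.

Let $P_h$ be the $L^2$ projection onto $V_h$, and let $\Pi_h\tau$ have the same degrees of freedom as $\tau$. It is defined on $H^{s_0}(\Omega,\Sy)\cap\Sigma$, where $s_0=1$ for the facet family and $s_0=2$ for the smooth family. For the facet family put $\Pi_h^0:=\Pi_h$. For the smooth family define $\Pi^0_h$ like $\Pi_h$, but with the values (1a) and (1b) set to zero.

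\begin{lemma}\label{lem:int}
The operators $\Pi_h$ and $\Pi_h^0$ take values in $\Sigma_h$, and
\begin{equation}\label{comm}
\dv\Pi_h\tau=P_h\dv\tau,\qquad\dv\Pi^0_h\tau=P_h\dv\tau .
\end{equation}
Moreover $\|\Pi_h^0\tau\|\le C\|\tau\|_{H^1(\Omega)}$ for $\tau\in H^1(\Omega,\Sy)\cap\Sigma$, and
\begin{equation}\label{approx}
\|\tau-\Pi_h\tau\|_{L^2(K)}\le Ch_K^s|\tau|_{H^s(K)}\quad\text{for integers }s_0\le s\le k .
\end{equation}
\end{lemma}
\begin{proof}
Both interpolants are conforming. On a facet in $\Gamma_N$, all moments of the traction vanish. For $\Pi_h$ in the smooth family, such a facet has a constant normal $\nu$, and $\tau\nu=0$ implies $\tau^0\nu=0$ on its boundary. Hence the boundary condition is preserved in every case.

A rigid motion restricts to a member of $Q_1(\hat e,\R^n)$. So the facet moments and Green's formula show that $(\dv\tau,r)_K$ is preserved for $r\in\RM$. With the moments (2), this gives \eqref{comm}.

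For $h_K=1$, the trace and Sobolev inequalities hold uniformly by \eqref{shape}. Thus \eqref{bound} bounds the $L^2(K)$ norms of $\Pi_h^0\tau$ and $\Pi_h\tau$ by $C\|\tau\|_{H^1(K)}$ and $C\|\tau\|_{H^{s_0}(K)}$. Scaling gives the estimate for $\Pi_h^0$. The operator $\Pi_h$ reproduces $P_{k-1}(K,\Sy)$. Choose $p\in P_{s-1}(K,\Sy)$ so that all derivatives of $\tau-p$ of order less than $s$ have mean zero on $K$. Repeated use of Poincar\'e's inequality, which is also uniform by \eqref{shape}, gives $\|\tau-p\|_{H^s(K)}\le C|\tau|_{H^s(K)}$. Scaling proves \eqref{approx}.
\end{proof}

\begin{theorem}\label{thm:stab}
For both families, and for displacement, traction or mixed boundary conditions,
\[
\dv\Sigma_h=V_h\qquad\text{and}\qquad\beta(\cT_h)\ge\beta_0>0,
\]
where $\beta_0$ depends only on $\Omega$, $\Gamma_D$, $\gamma$ and $k$.
\end{theorem}
\begin{proof}
We recall why each $v\in V$ is the divergence of some $\tau\in H^1(\Omega,\Sy)\cap\Sigma$ with $\|\tau\|_{H^1}\le C\|v\|$. By Bogovski\u{\i}'s theorem \cite[Section III.3]{Galdi}, for $j=0,1$ the divergence has a bounded right inverse from the mean-free functions in $H^j_0(\Omega)$ into $H^{j+1}_0(\Omega,\R^n)$.

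If $v\perp\RM$, take a matrix field $T\in H^1_0$ with $\dv T=v$. Its skew part has mean zero, so it is the divergence of some $\Psi\in H^2_0$ with $\Psi_{ijl}=-\Psi_{jil}$. Formula \eqref{bel} then gives $\tau\in H^1_0(\Omega,\Sy)$. If $\Gamma_D\ne\emptyset$, smooth symmetric fields supported near an interior point of $\Gamma_D$ produce every resultant force and moment. Subtracting the divergence of a combination of finitely many fixed such fields reduces the general case to $v\perp\RM$.

For $v\in V_h$, Lemma~\ref{lem:int} now gives $\dv\Pi_h^0\tau=v$ and $\|\Pi_h^0\tau\|_{H(\dv)}\le C\|v\|$.
\end{proof}

\section{Nonexistence of polynomial elements}
In this section an \emph{element} is any rule that assigns to each cell finite dimensional spaces $\Sigma(K)\subset H(\dv,K,\Sy)$ and $V(K)\subset L^2(K,\R^n)$, with $V(K)$ containing the constants. We take $\Gamma_D\neq\emptyset$ and $V_h=\prod_KV(K)$. The space $\Sigma_h$ may be any subspace of $\Sigma$ whose members restrict to $\Sigma(K)$ on each cell. Nothing is assumed about degrees of freedom or interpolation operators. We assume K-ellipticity in the cellwise form
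\begin{equation}\label{E}
\tau\in\Sigma(K),\quad(\dv\tau,v)_K=0\ \text{ for all }v\in V(K)\quad\Longrightarrow\quad\dv\tau=0 .
\end{equation}

\begin{remark}
Condition \eqref{E} holds if $\dv\Sigma(K)\subset V(K)$, as in \cite{Hu} and in Section 3. It also holds if $J\dv\Sigma(K)\subset V(K)$, as in \cite{AAQ}. It is necessary for K-ellipticity if the element commutes with dilations. Indeed, apply K-ellipticity with a constant independent of the mesh size on the one-cell meshes $\{tK\}$, with $\Sigma_h=\Sigma(tK)$. For $\tau$ as in \eqref{E} this gives $\|\dv\tau\|\le Ct\|\tau\|$ for all small $t>0$.
\end{remark}

\subsection{Polynomial shape functions}
\begin{lemma}\label{lem:ring}
Let $D$ be a convex polytope with the origin in its interior, whose boundary is a union of facets $e$. Let $t_1>1$, and consider the ring of cells
\[
K_e:=\{ty:y\in e,\ 1\le t\le t_1\}.
\]
Let $\tau\in H(\dv,t_1D,\Sy)$. Suppose that on each $K_e$ we have $\dv\tau=0$ and that $\hat\tau=\tau N$ is a polynomial. Then
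\[
\int_D\dv\tau\cdot Wx\,dx=0\quad\text{for every skew matrix }W.
\]
\end{lemma}
\begin{proof}
Up to an affine change of the last variable, the map of $K_e$ is $(\xi',t)\mapsto t\,y_e(\xi')$. By \eqref{piola}, on the surface $te$ we have $\tau\nu\,ds=g_e(\xi',t)\,d\xi'$ with a polynomial $g_e$. Since $\tau$ is symmetric, Green's formula on $tD$ gives, for $1<t<t_1$,
\[
\int_D\dv\tau\cdot Wx\,dx=\int_{\partial(tD)}\tau\nu\cdot Wx\,ds=t\sum_e\int g_e(\xi',t)\cdot Wy_e(\xi')\,d\xi' .
\]
The right side is a polynomial in $t$ that vanishes at $t=0$. It is constant on an interval, so it is zero.
\end{proof}

\begin{theorem}\label{thm:poly}
Suppose that an element satisfies \eqref{E}, and that $\hat\tau$ is a polynomial for all cells $K$ and all $\tau\in\Sigma(K)$. Then there are $2n+1$ cells, which fill a square or a cube, such that $\beta(\cT_h)=0$ for every mesh containing them.
\end{theorem}
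The hypothesis covers polynomials in $x$, polynomials in $\xi$, and row-wise Piola transforms of polynomials. The degree is arbitrary and may vary from cell to cell.

\begin{proof}
Let $K_0=[-1,1]^n$. If $(\dv\tau,\be_1)_{K_0}=0$ for all $\tau\in\Sigma(K_0)$, then $\beta=0$ on every mesh containing $K_0$. Otherwise fix $\tau_0\in\Sigma(K_0)$ such that $f_0:=\dv\tau_0$ satisfies $(f_0,\be_1)_{K_0}\ne0$. Let $Wx:=x_1\be_2-x_2\be_1$. For at least one of the points $x_*=0$ and $x_*=\be_2/4$ we have
\begin{equation}\label{torque}
\mathcal M:=\int_{K_0}f_0\cdot W(x-x_*)\,dx\neq0 .
\end{equation}
Move the origin to $x_*$, and surround $K_0$ by the ring of Lemma~\ref{lem:ring} with $D=K_0$ and $t_1=2$.

If $\beta>0$ on a mesh containing these cells, there is $\tau\in\Sigma_h$ with
\begin{equation}\label{solve}
(\dv\tau,v)=(f_0,v)_{K_0}\ \text{ for all }v\in V_h,\qquad\|\tau\|\le\beta^{-1}\|f_0\| .
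\end{equation}
Apply \eqref{E} to $\tau-\tau_0$ on $K_0$ and to $\tau$ on the other cells. This shows that $\dv\tau=f_0$ on $K_0$ and $\dv\tau=0$ elsewhere. Lemma~\ref{lem:ring} now contradicts \eqref{torque}.
\end{proof}

\begin{remark}
The block can be scaled and put in place of one cell of an arbitrarily fine grid, so the failure is not confined to coarse meshes. Nor does it need strongly distorted cells. If $\RM\subset V(K)$, take $f_0=Wx$ on one cell in $D$ in \eqref{solve}. Then $\beta=0$ on every mesh that contains a ring as in Lemma~\ref{lem:ring} together with its interior. One layer of a polar grid is such a ring, and its cells can be arbitrarily close to squares.
\end{remark}

\subsection{Shape functions with denominator $J^2$}
Lemma~\ref{lem:ring} fails if $J^2$ is allowed as a denominator. However, we now show that the obstruction returns in the limit when the ring is slightly twisted.

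\begin{theorem}\label{thm:J2}
Suppose that an element satisfies \eqref{E}, and that $J^2\Sigma(K)\subset Q_m(\hK,\Sy)$ for all cells, with $m$ fixed. If $n=2$, let $\Omega=(-4,4)^2$ and $\Gamma_N=\emptyset$. If $n=3$, let $\Omega=(-4,4)^2\times(-1,1)$, and let $\Gamma_N$ consist of the top and bottom faces. Then there are meshes $\cT_\varepsilon$ of $\Omega$, satisfying \eqref{shape} with a fixed $\gamma$, such that $\beta(\cT_\varepsilon)\to0$ as $\varepsilon\to0$.
\end{theorem}
\begin{proof}
Choose $K_0$, $f_0$ and $x_*$ as in the preceding proof, and move the origin to $x_*$. If no such $f_0$ exists, then $\beta=0$ on the meshes below, built with $x_*=0$.

Let $n=2$, and write $a^\perp=Wa$ and $a\times b=a^\perp\cdot b$. Parametrize each side of $K_0$ as $y=y_0+sd$, $0\le s\le1$, oriented so that $\delta:=d\times y_0>0$. Attach to it the cell given by
\[
F(s,t):=ty+\varepsilon(t-1)y^\perp,\qquad0\le s\le1,\quad1\le t\le2 .
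\]
Join the four outer vertices of this ring to the corners of $\Omega$. For small $\varepsilon$ this gives a uniformly shape regular mesh $\cT_\varepsilon$ of nine cells.

Suppose that $\beta(\cT_\varepsilon)\ge\beta_0>0$ along a sequence $\varepsilon\to0$, $\varepsilon\ne0$. Let $\tau_\varepsilon$ solve \eqref{solve}. As before, $\dv\tau_\varepsilon=f_0$ on $K_0$ and $\dv\tau_\varepsilon=0$ elsewhere. On each ring cell we use the variables $(s,t)$. The polynomials $p_\varepsilon:=J^2\tau_\varepsilon$ are bounded in $Q_m$, so a subsequence converges to a symmetric polynomial $p_0$.

The columns of $N$ are $-F_t^\perp$ and $F_s^\perp$. Since $F_{ss}=F_{tt}=0$, we have $J_s=F_s\times F_{st}$ and $J_t=F_{st}\times F_t$. Cramer's rule gives $JF_{st}=J_tF_s+J_sF_t$, and therefore
\[
N\hat\nabla J=(J_tF_s-J_sF_t)^\perp=(JF_{st}-2J_sF_t)^\perp .
\]
The equation $\hdv(J^{-2}p_\varepsilon N)=0$ is equivalent to the polynomial identity
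\[
2p_\varepsilon N\hat\nabla J=J\hdv(p_\varepsilon N),
\]
which holds for all $(s,t)\in\R^2$. For our map, $J_s=\varepsilon|d|^2\ne0$ and $F_t=y+\varepsilon y^\perp$. Hence
\[
p_\varepsilon\,(y+\varepsilon y^\perp)^\perp=0\quad\text{on the line }J=0 .
\]
The affine function $J$ converges to $\delta t$ as $\varepsilon\to0$. It follows that
\begin{equation}\label{limit}
p_0(s,0)\,y^\perp=0\quad\text{for all }s.
\end{equation}

Now compute the torque through a closed curve $t=\mathrm{const}$, where $1<t<2$. By Green's formula, summing over the four ring cells,
\[
\mathcal M=\sum\int_0^1J^{-2}\,(p_\varepsilon F_s^\perp)\cdot F^\perp\,ds
\ \longrightarrow\ \sum\delta^{-2}\int_0^1(p_0(s,t)\,d^\perp)\cdot y^\perp\,ds .
\]
The limit is a polynomial in $t$ that equals $\mathcal M$ on an interval. At $t=0$ it vanishes, by \eqref{limit} and the symmetry of $p_0$. This contradicts \eqref{torque}.

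For $n=3$, take the products of these nine cells with $[-1,1]$, and let $\tau_\varepsilon$ solve \eqref{solve}. Define the plane field
\[
\bar\tau_{ij}:=\int_{-1}^1(\tau_\varepsilon)_{ij}\,dx_3,\qquad i,j\le2 .
\]
The tractions of $\tau_\varepsilon$ vanish on the top and bottom. So $\bar\tau$ lies in $H(\dv)$, and its divergence is the integral over $x_3$ of the first two components of $\dv\tau_\varepsilon$. It is symmetric and bounded in $L^2$, and $J^2\bar\tau\in Q_m$ on each plane cell. The plane argument therefore applies, with the same torque $\mathcal M$.
\end{proof}

Combining Theorem~\ref{thm:J2} with Theorem~\ref{thm:stab} for the smooth family gives the exact threshold.

\begin{corollary}
Let $n=2$ or $3$, and let $\ell\ge0$ be an integer. Consider the elements that satisfy \eqref{E} and $J^\ell\Sigma(K)\subset Q_m(\hK,\Sy)$ for some fixed $m$. One of them has $\inf_{\cT_h}\beta(\cT_h)>0$ for every choice of $\Omega$, $\Gamma_D\ne\emptyset$ and $\gamma$ if and only if $\ell\ge3$.
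\end{corollary}

These results do not concern composite elements. Nor do they concern methods that give up \eqref{E}, for instance by adding stabilization terms.

\section{Reduced elements in two and three dimensions}
In the facet family, $Q_k(\hat e,\R^n)$ can be replaced by any subspace $\cG(e)$, used by both cells at $e$, with the following properties.
\begin{enumerate}
\item[(R1)] $\cG(e)$ contains the tractions of $P_{k-1}(K,\Sy)$.
\item[(R2)] The resultant map $g\mapsto(r\mapsto\int_{\hat e}g\cdot r\,d\hat s)$ from $\cG(e)$ to the dual of $\RM$ has a uniformly bounded right inverse.
\end{enumerate}
The facet degrees of freedom are then the resultants, together with the moments against those members of $\cG(e)$ that have zero resultants. By (R2) they are uniformly stable coordinates on $\cG(e)$. Lemma~\ref{lem:uni} uses only (R1), and \eqref{comm} uses only the preservation of resultants. So all results of Sections 3 and 4 remain valid.

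For $n=2$ we can take $\cG(e)=P_{k-1}(e,\R^2)$ if $k\ge2$, and $\cG(e)=\RM|_e$ if $k=1$. The latter element has $12$ stress and $3$ displacement degrees of freedom.

For $n=3$ and $k=1$, write a face as
\[
x=x_0+\eta_1a_1+\eta_2a_2+\eta_1\eta_2c,\qquad\eta\in[-\tfrac12,\tfrac12]^2 .
\]
Put $a_3=a_1\times a_2$, let $a^1,a^2,a^3$ be the dual basis, and expand $c=\sum_ic_ia_i$. Define
\[
q_e:=\Big(\eta_1-\frac{c_2}{12}\Big)a^1-\Big(\eta_2-\frac{c_1}{12}\Big)a^2,\qquad
\cG(e):=\Big\{g\in P_1(\hat e,\R^3):\int g\cdot q_e\,d\eta=0\Big\}.
\]

\begin{theorem}\label{thm:red}
This space has dimension $8$ and satisfies {\rm(R1)} and {\rm(R2)}. The resulting first order element has $48$ stress and $6$ displacement degrees of freedom. On a face that is not planar, no space of smaller dimension satisfies {\rm(R1)} and {\rm(R2)}.
\end{theorem}
\begin{proof}
Up to a constant factor, the normal is
\[
N_e=(1+c_2\eta_1+c_1\eta_2)a^3-c_3\eta_1a^2-c_3\eta_2a^1 .
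\]
Thus $\int q_e\otimes N_e\,d\eta=\frac{c_3}{12}(a^2\otimes a^1-a^1\otimes a^2)$ is skew. It follows that $SN_e\in\cG(e)$ for every $S\in\Sy$, which is (R1).

Suppose that $r=r_0+W(x-x_0)$ annihilates $\cG(e)$. Since $\eta_1\eta_2$ is orthogonal to $P_1$, we have $r_0+\eta_1Wa_1+\eta_2Wa_2=\alpha q_e$ for some $\alpha\in\R$. Then $\alpha=a_1\cdot Wa_1=0$. Hence $r_0=0$ and $Wa_1=Wa_2=0$, so $r=0$. The resultant map is therefore onto, and compactness gives (R2).

Now let $c_3\neq0$. The constant stresses $a_1\otimes a_1+a_2\otimes a_2$ and $a_1\otimes a_2+a_2\otimes a_1$ have tractions that are nonzero multiples of $\eta_2a_1+\eta_1a_2$ and $\eta_1a_1+\eta_2a_2$. These two tractions are independent, and both have zero resultant force and moment. On any space satisfying (R1) and (R2), the resultant map thus has rank $6$ and a kernel of dimension at least $2$.
\end{proof}

\section{Error estimates}
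\begin{theorem}\label{thm:err}
Let $(\sigma,u)$ solve \eqref{cont}, and let $(\sigma_h,u_h)$ solve \eqref{disc} with an element from Section 3 or Section 6. Then $\dv\sigma_h=P_hf$. For integers $s_0\le s\le k$, whenever the right sides are finite,
\begin{align*}
\|\sigma-\sigma_h\|&\le Ch^s|\sigma|_{H^s(\Omega)},\\
\|\dv(\sigma-\sigma_h)\|&\le Ch^s|f|_{H^s(\Omega)},\\
\|u-u_h\|&\le Ch^s\big(|u|_{H^s(\Omega)}+|\sigma|_{H^s(\Omega)}\big).
\end{align*}
The constant depends only on $\Omega$, $\Gamma_D$, $\gamma$, $k$ and the bounds of $A$. For an isotropic material with constant Lam\'e parameters $\mu>0$ and $\lambda\ge0$, it is independent of $\lambda$.
\end{theorem}
\begin{proof}
The identity $\dv\sigma_h=P_hf$ follows from $\dv\Sigma_h=V_h$, and it gives the second estimate. By \eqref{comm}, the field $\theta:=\Pi_h\sigma-\sigma_h$ is divergence free. Hence $(A(\sigma-\sigma_h),\theta)=0$, and
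\begin{equation}\label{energy}
(A\theta,\theta)\le(A(\sigma-\Pi_h\sigma),\sigma-\Pi_h\sigma).
\end{equation}
With \eqref{approx}, this proves the first estimate. For $\tau\in\Sigma_h$ we have
\[
(\dv\tau,P_hu-u_h)=-(A(\sigma-\sigma_h),\tau).
\]
Theorem~\ref{thm:stab} therefore gives $\|P_hu-u_h\|\le C\|A(\sigma-\sigma_h)\|$, and the third estimate follows.

For an isotropic material,
\[
A\tau=\frac1{2\mu}\dev\tau+\frac{\tr\tau}{n(2\mu+n\lambda)}I ,
\]
where $\dev\tau$ is the trace-free part. The upper bound of $A$ does not depend on $\lambda$, and \eqref{energy} gives $\|\dev\theta\|\le\|\sigma-\Pi_h\sigma\|$.

It remains to bound $\tr\theta$. Let $c=0$ if $\Gamma_N\ne\emptyset$, and let $c$ be the mean of $\tr\theta$ otherwise. There is $w\in H^1(\Omega,\R^n)$, zero on $\Gamma_D$, with $\dv w=\tr\theta-c$ and $\|w\|_{H^1}\le C\|\tr\theta-c\|$. Then
\[
0=(\theta,\nabla w)=(\dev\theta,\nabla w)+\tfrac1n\|\tr\theta-c\|^2,
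\]
so $\|\tr\theta-c\|\le C\|\dev\theta\|$. If $\Gamma_N=\emptyset$, then $I\in\Sigma_h$, and testing with $I$ shows that $\tr(\sigma-\sigma_h)$ has mean zero. Hence $|c|\le C\|\sigma-\Pi_h\sigma\|$. In all cases $\|\theta\|\le C\|\sigma-\Pi_h\sigma\|$, with $C$ independent of $\lambda$.
\end{proof}

\begin{remark}
If $f\in V_h$, then $\sigma_h$ is statically admissible. For every $w\in H^1(\Omega,\R^n)$ that vanishes on $\Gamma_D$, the Prager--Synge identity
\[
\|\sigma-\sigma_h\|_A^2+\|\sigma-A^{-1}\epsilon(w)\|_A^2=\|\sigma_h-A^{-1}\epsilon(w)\|_A^2
\]
then holds, where $\|\tau\|_A^2=(A\tau,\tau)$. It gives a guaranteed error bound for standard displacement elements on general hexahedral meshes.
\end{remark}

Throughout we have assumed that the integrals in \eqref{disc} are evaluated exactly. We have not studied quadrature or the dependence of the constants on $k$, and we report no numerical experiments.

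\end{document}
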